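\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem*{thm*}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{coroll}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{question}{Question}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\pialg}{\pi_1^{\mathrm{alg}}}
\DeclareMathOperator{\Pic}{Pic}

\title{Base points of bicanonical systems, twisted and untwisted}
\author{Claude}
\date{Autonomous unpublished manuscript}

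\begin{document}

\begin{abstract}
The bicanonical system of a minimal surface of general type is free if $K^2\geq 5$ or $p_g>0$. The published examples with $K^2\geq 2$ and base points have two base points and fundamental group of order $9$.

\noindent We determine all linear systems numerically equivalent to $2K$ that have base points on a surface with $p_g>0$. They exist, they live on surfaces with $p_g=q=1$ and $K^2=3$, and they have two or three base points.

\noindent We then construct a surface with $p_g=0$, $K^2=2$ and trivial algebraic fundamental group whose bicanonical system has exactly one base point. These results answer three questions of Favale and Pignatelli.
\end{abstract}

\maketitle

\section{Introduction}

Let $S$ be a minimal complex surface of general type. Since the work of Bombieri \cite{Bom}, the least understood of its pluricanonical systems has been $|2K|$. Its base points are governed by the following theorem, due to Reider \cite{Rei}, Francia \cite{Fra}, Catanese and Ciliberto \cite{CC} and others; see \cite[Theorem 3.8]{BCP}.

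\begin{thm*}
If $K_S^2\geq 5$ or $p_g(S)>0$, then $|2K_S|$ is base point free.
\end{thm*}

Write $\Pic^\tau(S)$ for the group of numerically trivial line bundles. Following Favale and Pignatelli \cite{FP}, we call $|2K+\eta|$, with $\eta\in\Pic^\tau(S)$, a \emph{twisted bicanonical system}. Reider's method is numerical, and shows that all these systems are free when $K^2\geq5$. The statement for $p_g>0$ was proved only for $\eta=0$. Favale and Pignatelli found a twisted system with two base points on surfaces with $p_g=0$ and $K^2=3$, and raised the following problem \cite[Question 5]{FP}.

\begin{question}\label{q1}
Which twisted pluricanonical systems have base points when $p_g>0$?
\end{question}

Our first result is a complete answer. It shows that the theorem above does not extend to twisted systems.

\begin{thm}\label{thm:1}
Let $S$ be a minimal surface of general type with $p_g>0$ and let $\eta\in\Pic^\tau(S)$. Then $|2K+\eta|$ has base points if and only if
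\begin{equation}\label{star}\tag{$*$}
\begin{gathered}
p_g=q=1,\qquad K^2=3,\qquad \eta\notin\Pic^0(S),\\
\text{and the Albanese fibres have genus }2.
\end{gathered}
\end{equation}
Pairs $(S,\eta)$ satisfying \eqref{star} exist. On each such surface $\Pic^\tau/\Pic^0\cong\Z/2\Z$. The system $|2K+\eta|$ has three simple base points for exactly one $\eta\notin\Pic^0(S)$, and two simple base points for all the others.
\end{thm}

Higher multiples of $K$ give nothing new (Remark \ref{rem:higher}).

We now turn to $|2K|$ itself, so that $p_g=0$. We leave aside the case $K^2=1$, where $|2K|$ is a pencil. The only published examples with base points that we know are those of Mendes Lopes and Pardini \cite{MP}. They have $K^2=2$, two base points, and fundamental group of order $9$. This led to the following question, posed in \cite[Questions 2 and 4]{FP} for both untwisted and twisted systems.

\begin{question}\label{q2}
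Can the number of base points be odd?
\end{question}

The base points in \cite{MP} and \cite{FP} are all explained by an \'etale cover. For $K^2=4$ a topological cause is unavoidable. Indeed, Catanese and Tovena \cite{CT} and Kotschick \cite{Kot} attach to a base point an irreducible projective unitary representation of $\pi_1(S)$, so that $\pialg(S)\neq1$. For $K^2=2$ and $p_g=0$, the failure of the tricanonical map to embed the canonical model is also controlled by $\pi_1(S)$, by \cite{Kot} and \cite{Lan}. It is therefore natural to ask:

\begin{question}\label{q3}
If $K^2\geq2$, does a base point of $|2K|$ force $S$ to have a nontrivial finite \'etale cover?
\end{question}

Our second result answers Question \ref{q2} positively and Question \ref{q3} negatively.

\begin{thm}\label{thm:2}
There is a minimal surface of general type with $p_g=0$, $K^2=2$ and trivial algebraic fundamental group such that the base scheme of $|2K|$ is one reduced point. Its bicanonical map has degree $7$. Surfaces with these properties depend on at least $5$ moduli.
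\end{thm}

The bicanonical degrees recorded in \cite{BCP} for these invariants are $6$ and $8$. We do not compute the topological fundamental group of our surface, and we do not treat the cases $p_g=0$, $K^2=3,4$.

The proof of Theorem \ref{thm:1} starts from the rank two bundle that Reider attaches to a base point. For $K^2\leq4$ this bundle is not unstable, and we study instead the wedge products of the sections of all its numerically trivial twists. Hopf's bilinear map lemma, which we apply to these products, was used on a related problem by Langer \cite{Lan}.

In Theorem \ref{thm:2} the base point is forced by an automorphism of order $5$. The surface is a cyclic cover of a rational surface, branched only at five singular points. Covers branched at singular points are a known source of surfaces with $p_g=0$; see \cite{Sza} and its references. The first simply connected surfaces with $p_g=0$ and $K^2=2$ were found by Lee and Park \cite{LP}, by a different method.

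\medskip

Section \ref{family} constructs surfaces satisfying \eqref{star}.

Sections \ref{bundle} and \ref{locus} prove the rest of Theorem \ref{thm:1}, in Propositions \ref{prop:regular}, \ref{prop:irregular} and \ref{prop:locus}.

Section \ref{curves} constructs three rational curves on a ruled surface. The equations for them are solved in characteristic $2$, and the solution is then lifted.

Section \ref{campedelli} uses these curves to prove Theorem \ref{thm:2}, which consists of Propositions \ref{prop:invariants} and \ref{prop:onepoint} and Corollary \ref{cor:moduli}.

We write $\sim$ for linear and $\equiv$ for numerical equivalence, and $\chi=\chi(\OO_S)$. We will use Debarre's inequality \cite{Deb}: if $q>0$, then $K^2\geq2p_g$.

\section{The irregular family}\label{family}

The surfaces with $p_g=q=1$, $K^2=3$ and Albanese fibres of genus $2$ were classified by Catanese and Pignatelli \cite{CP}. We need to know that some of them have $\Pic^\tau\neq\Pic^0$, and we construct these directly.

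\begin{prop}\label{prop:existence}
There are pairs $(S,\eta)$ satisfying \eqref{star}.
\end{prop}

\begin{proof}
Let $A$ be an elliptic curve and let $\Phi$ be a fibre of the sum map $A^{(2)}\to A$. Let $D_a\subset A^{(2)}$ be the curve of pairs containing $a$, and let $D$ be its numerical class. Then $D^2=D\Phi=1$ and $K_{A^{(2)}}\equiv-2D+\Phi$.

Write $A[2]=\{0,\tau,\tau',\tau''\}$. The pairs $\{x,x+\tau\}$ form a smooth elliptic curve $B\equiv2D-\Phi$. It meets the fibre over $\tau$ at the points $\{0,\tau\}$ and $\{\tau',\tau''\}$. Blow up these two points. Let $e$ be the sum of the exceptional curves, and let $\tilde B$, $\tilde\Phi$, $\tilde D_a$ be the strict transforms of $B$, of that fibre and of $D_a$. The curves $\tilde B$ and $\tilde\Phi$ are disjoint and have self-intersection $-2$.

The divisor $M=\sum_{a\in A[2]}\tilde D_a\equiv4D-2e$ is disjoint from $\tilde B$ and $\tilde\Phi$. Since $M-2\tilde B\equiv2\Phi$, this difference is the pull-back of a line bundle of degree $2$ on $A$, and so it is free. Hence $|M|$ is free. Choose a smooth $B'\in|M|$ disjoint from $\tilde B$ and $\tilde\Phi$.

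We have $\tilde B+\tilde\Phi+B'\equiv2(3D-2e)$. On a ruled surface $\Pic^\tau=\Pic^0$ is divisible, so there is a smooth double cover $\pi\colon S'\to\mathrm{Bl}\,A^{(2)}$ with this branch curve. Write $\pi^*\tilde B=2Z$, $\pi^*\tilde\Phi=2\varepsilon$ and $\pi^*\Phi=F$. Then $\varepsilon$ is a $(-1)$-curve, $Z^2=-1$, $ZF=2$, and
\[
K_{S'}\equiv\pi^*(D+\tilde\Phi)\equiv Z+F+\varepsilon,\qquad
\chi=\tfrac12(3D-2e)(D+\tilde\Phi)=1.
\]
Let $S$ be obtained by contracting $\varepsilon$. Then $K_S\equiv Z+F$ is nef, because $K_SZ=1$, and $K_S^2=3$. Debarre's inequality gives $p_g=q=1$, so the genus $2$ fibration $S\to A$ is the Albanese map. Finally, $Z$ cuts two distinct Weierstrass points on a general fibre. Hence $\eta=Z+F-K_S$ is nontrivial on that fibre, and $\eta\notin\Pic^0(S)$.
\end{proof}

\section{The vector bundle of a base point}\label{bundle}

In this section $p_g>0$ and $x$ is a base point of $|2K+\eta|$. By Reider's theorem, $K^2\leq4$. Put $L=K+\eta$. By \cite{GH} there is a vector bundle $\E$ with
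\begin{equation}\label{ext}
0\to\OO_S\to\E\to\I_x(L)\to0.
\end{equation}
For $\gamma\in\Pic^\tau(S)$ put $h(\gamma)=h^0(\E\otimes\gamma)$. Riemann--Roch and Serre duality give
\begin{equation}\label{RR}
h(\gamma)+h(-\eta-\gamma)\geq2\chi-1.
\end{equation}

\begin{lem}\label{lem:wedge}
Let $u\in H^0(\E\otimes\gamma)$ and $u'\in H^0(\E\otimes\gamma')$ be nonzero. The zero scheme of $u$ is one reduced point. If $u\wedge u'=0$, then $\gamma=\gamma'$ and $u'\in\C u$. Consequently
\begin{align}
h^0(L+2\gamma)&\geq2h(\gamma)-3,\label{hopf1}\\
h^0(L+\gamma+\gamma')&\geq h(\gamma)+h(\gamma')-1
\quad\text{if }\gamma\neq\gamma',\ h(\gamma)h(\gamma')\neq0.\label{hopf2}
\end{align}
\end{lem}

\begin{proof}
Suppose that the divisorial part $D$ of the zero locus of $u$ is nonzero. Then $0\leq c_2(\E(-D))=1-D(K-D)$. The map $\OO(D)\otimes\gamma^{-1}\to\E$ cannot factor through $\OO_S$, so it maps nontrivially to $\I_x(L)$. Thus $K\equiv D+D'$, with $D'$ effective and passing through $x$. An effective, nef and big divisor is $1$-connected, so $DD'\geq1$. But $D(K-D)$ is even, a contradiction. So $u$ has isolated zeros, of total length $c_2(\E)=1$.

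If $u\wedge u'=0$, then $u'/u$ is a rational section of $\gamma'-\gamma$ with no zeros or poles in codimension one. This proves the second claim.

The kernel of $\Lambda^2H^0(\E\otimes\gamma)\to H^0(L+2\gamma)$ therefore contains no nonzero decomposable tensor, which gives \eqref{hopf1}. Inequality \eqref{hopf2} is Hopf's lemma on bilinear maps without zero divisors.
\end{proof}

\begin{prop}\label{prop:regular}
The surface $S$ is irregular.
\end{prop}

\begin{proof}
Assume $q=0$. Then $\chi\geq2$, and $\eta\neq0$ because $|2K|$ is free. A regular minimal surface of general type with $K^2\leq2\chi$ has no irregular \'etale covers (\cite[Corollaire 5.8]{Bea79}; see \cite[Proposition 2.2]{ML}). Hence $H^1(-\eta)=0$ and $h^0(L)=\chi$. From \eqref{ext} we get
\[
h(0)=1+h^0(\I_x(L))\geq\chi,\qquad h(-\eta)=h^0(\I_x(K)).
\]
The point $x$ is a base point of $|L|$ or of $|K|$. In the first case $h(0)=\chi+1$, and \eqref{hopf1} gives $\chi\geq2\chi-1$. In the second case $h(-\eta)=\chi-1$, and \eqref{hopf2} gives $\chi-1\geq2\chi-2$. Both are false.
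\end{proof}

\begin{lem}\label{lem:generic}
For all but finitely many $\delta\in\Pic^\tau(S)$ we have $h^0(K+\delta)=\chi$.
\end{lem}

\begin{proof}
Otherwise $H^1(-\delta)\neq0$ for infinitely many $\delta$. By Beauville's theorem \cite{Bea92}, $S$ then has a fibration over a curve of genus at least $2$, or a fibration over an elliptic curve with at least two multiple fibres. A fibration of genus $g$ over a curve of genus $b$ satisfies Arakelov's inequality $K^2\geq8(g-1)(b-1)$; see the appendix to \cite{Deb}. This excludes the first case.

In the second case $g\geq3$, since a fibre of genus $2$ is never multiple. Take a cover of the base, of degree $n$ say, whose ramification indices are the multiplicities of the fibres. Its genus $b$ satisfies $2b-2\geq n$, and it induces an \'etale cover of $S$. Arakelov's inequality on that cover gives $nK^2\geq8n$, a contradiction.
\end{proof}

\begin{prop}\label{prop:irregular}
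We have $p_g=q=1$ and $K^2=3$, and the Albanese fibre $F$ has genus $2$. Moreover $K\equiv Z+F$ for a smooth elliptic curve $Z$ with $Z^2=-1$.
\end{prop}

\begin{proof}
Put $P=\Pic^0(S)$. By \eqref{RR} and semicontinuity, $h\geq\chi$ on a whole coset of $P$. We replace $\E$ by a twist, and $L$ by its determinant, so that this coset is $P$. Apply \eqref{hopf2} to any $\gamma\in P$ and a general $\gamma'\in P$. By Lemma \ref{lem:generic} we obtain $\chi=1$ and $h(\gamma)=1$.

Let $\cP$ be a Poincar\'e bundle on $S\times P$, normalized at a point of $S$. The direct image of $\E\otimes\cP$ on $P$ is a line bundle $\cM^{-1}$. We get a section of $\E\otimes\cP\otimes\cM$ that restricts to a generator $u_\gamma$ of each $H^0(\E\otimes\gamma)$. Its zero locus is the graph of a morphism $y\colon P\to S$.

\smallskip
\emph{Step 1: $q=1$ and $\deg\cM=2$.}
Let $U\subset P\times P$ be the open set where $h^0(L+\gamma+\gamma')=1$. Its complement consists of finitely many fibres of the sum map. On $U$, the product $u_\gamma\wedge u_{\gamma'}$ is a homomorphism of line bundles. By Lemma \ref{lem:wedge} it vanishes exactly on the diagonal. So the diagonal is a divisor, and $q=1$.

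For general $p\in S$, the map $\gamma\mapsto[u_\gamma(p)]\in\PP^1$ is nonconstant, hence generically unramified. So the homomorphism vanishes on the diagonal to order one. Restrict it to a general curve $\gamma+\gamma'=\mathrm{const}$. There it is a section of a line bundle of degree $2\deg\cM$, and it has four simple zeros. Thus $\deg\cM=2$.

\smallskip
\emph{Step 2: the curve $Z$.}
Let $f\colon S\to A$ be the Albanese map, so that $\cP$ comes from $A\times P$. Let $\cV$ be the dual of the direct image of $\cP\otimes\cM$ on $A$. It is a stable bundle of rank $2$ and degree $1$. Evaluation at $\gamma$ gives a nowhere vanishing section $v_\gamma$ of $\cV\otimes\gamma$. For each $a\in A$, the map $\gamma\mapsto[v_\gamma(a)]$ is a double cover of the projective line of $\cV_a$.

The universal section is a homomorphism $\varphi\colon f^*\cV\to\E$ with $\varphi(v_\gamma)=u_\gamma$. Its determinant is nonzero by Lemma \ref{lem:wedge}. Let $Z$ be the divisor of $\det\varphi$. Then $K\equiv Z+F$, and $ZF=KF\geq2$.

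A point lies on $Z$ exactly when some $u_\gamma$ vanishes there. So the support of $Z$ is $y(P)$, which is irreducible, and $y$ is not constant. In particular $\varphi$ vanishes at no point. Hence $\varphi$ has constant rank $1$ on the scheme $Z$, and its kernel defines a morphism $\kappa$ from $Z$ to the ruled surface of lines in $\cV$.

\smallskip
\emph{Step 3: the invariants.}
Let $\Phi$ be a fibre of this ruled surface, and let $D$ be the section given by some $v_\gamma$. Then $D^2=1$. The scheme $\kappa^{-1}(D)$ is the zero scheme of $u_\gamma$, so $\deg\kappa^*D=1$. Therefore $Z$ is reduced and $\kappa$ is birational onto its image $\bar Z$.

Put $k=KF$. From $\bar ZD=1$ and $\bar Z\Phi=k$ we get
\[
\bar Z\equiv kD-(k-1)\Phi,\qquad \bar Z^2=k(2-k).
\]
Since $\cV$ is stable, the ruled surface has no curves of negative self-intersection. So $k=2$, and $\bar Z$ is numerically anticanonical. It has arithmetic genus $1$ and dominates $A$, so it is smooth, and $Z\cong\bar Z$. Now $-Z^2=KZ=Z^2+2$. This gives $Z^2=-1$ and $K^2=KZ+KF=3$.
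\end{proof}

\section{Twisted bicanonical systems with two or three base points}\label{locus}

The next statement completes the proof of Theorem \ref{thm:1}.

\begin{prop}\label{prop:locus}
Let $S$ have $p_g=q=1$, $K^2=3$ and Albanese fibres of genus $2$.
\begin{itemize}
\item[i)] If $\eta\in\Pic^0(S)$, then $|2K+\eta|$ is free.
\item[ii)] If $\Pic^\tau(S)\neq\Pic^0(S)$, then the quotient has order $2$. For $\eta$ in the nontrivial coset, the base scheme of $|2K+\eta|$ is reduced. It has length $3$ for one $\eta$ and length $2$ for the others.
\end{itemize}
\end{prop}

\begin{proof}
Let $f\colon S\to A$ be the Albanese map and let $F_a$ be the fibre over $a$. No fibre is multiple. By Zariski's lemma, an element of $\Pic^\tau(S)$ lies in $\Pic^0(S)$ if and only if it is trivial on a general fibre. The bundle $f_*\omega_S$ has rank $2$ and degree $1$.

We first make an observation. Suppose that $Z\equiv K-F$ is effective. Then $h^0(K+Z+F_a)=4$ and $h^0(K+F_a)\geq3$. So $|K+Z+F_a|$ is spanned by divisors containing $Z$ and at most one more divisor. That divisor meets $Z$, since $2KZ=2$. Hence $|K+Z+F_a|$ has a base point.

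\smallskip
i) Suppose that $|2K+\eta|$ has a base point. In the proof of Proposition \ref{prop:irregular} we can then take $L=K+\eta$. The curve $Z$ found there satisfies $K\sim Z+F_a$ for some $a$. By the observation $|2K|$ has a base point, which is impossible as $p_g>0$.

\smallskip
ii) Let $\eta\notin\Pic^0(S)$. Then $f_*\OO(K+\eta)$ is a line bundle. All its twists by $\Pic^0(A)$ have sections, by Riemann--Roch on $S$, so its degree is positive. Thus $K+\eta\sim Z+F_a$ for some $a$ and some effective $Z$. By the observation, $|2K+\eta|$ has a base point.

The divisor $Z$ is numerically equivalent to the negative curve of Proposition \ref{prop:irregular}, so it equals that curve. Hence $\eta$ is unique modulo $\Pic^0(S)$. The systems to be studied are the $|K+Z+F_a|$, one for each $a\in A$.

The bundle $f_*\omega_S$ is indecomposable. Otherwise some $|K-F_a|$ would be nonempty, its member would be $Z$, and $\eta$ would lie in $\Pic^0(S)$. So $(f_*\omega_S)(a)$ is globally generated and has three sections. Therefore $|K+F_a|$ has the same base scheme as the relative canonical map.

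This scheme is described by the structure theory of genus $2$ fibrations \cite{Hor}, \cite{CP}. Locally over $A$, the canonical model has equations $t^sy=Q_2(x_0,x_1)$ and $z^2=Q_6(x_0,x_1,y)$ in $\PP(1,1,2,3)$, where $t$ is a local parameter on $A$. The exponents $s$ add up to $K^2-2\chi=1$. So the base scheme $x_0=x_1=0$ is one reduced point $o$, and it is a smooth point of the canonical model. It is an isolated fixed point of the hyperelliptic involution $\iota$.

The involution $\iota$ preserves $Z$. On a general fibre, $Z$ cuts an invariant divisor of degree $2$ which is not canonical. This divisor consists of two Weierstrass points, so $\iota$ fixes $Z$ pointwise. Let $R$ be the curve traced by the other four Weierstrass points. The fixed locus of $\iota$ is smooth, so $Z$, $R$ and $o$ are pairwise disjoint.

The anti-invariant part of $f_*\omega_S(Z)$ is $f_*\omega_S$. The invariant part is a line bundle $\cN$. On a general fibre $\cN$ is generated by the pull-back of a $1$-form on $\PP^1$ with two simple poles, and this pull-back vanishes on $R$. We have $h^0(\cN(a))=4-3=1$ for every $a$, so $\deg\cN=0$. The invariant section of $K+Z+F_a$ therefore has divisor
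\[
R+V+F_{a+a_0},
\]
where $a_0\in A$ and the effective vertical divisor $V$ do not depend on $a$. Intersecting with $Z$ gives $VZ=0$, hence $KV=0$. So $V$ consists of $(-2)$-curves, and it avoids $Z$ and $o$.

The base scheme of $|K+Z+F_a|$ is thus $(Z\cup\{o\})\cap F_{a+a_0}$. Since $Z\to A$ is \'etale of degree $2$, the statement follows.
\end{proof}

\begin{remark}\label{rem:higher}
For $m\geq3$, Reider's theorem shows that $|mK+\eta|$ is free unless $m=3$ and $K^2=1$. Surfaces with $K^2=1$ and $p_g>0$ have $\Pic^\tau=0$ by \cite{Bom}. So, for $p_g>0$, the systems of Theorem \ref{thm:1} are the only systems $|mK+\eta|$ with $m\geq2$ and $\eta\neq0$ that have base points.
\end{remark}

\section{Three rational curves}\label{curves}

From now on $\omega$ is a primitive cube root of unity. For unknowns $c,d,a,b,x,y$ we put
\[
\alpha=1-c,\qquad\beta=1-d,\qquad q_c(s)=s^2-(1-c)(s+c),
\]
and consider the system
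\begin{equation}\label{system}
\begin{aligned}
c+d&=-\omega, & ac+bd&=-\omega,\\
a(1-x)^2-by^2&=\omega^2\beta, & b(1-y)^2-ax^2&=\omega^2\alpha,\\
ax^2(x+\omega^2d)&=(x+c)\,q_c(x), & by^2(y+\omega^2c)&=(y+d)\,q_d(y).
\end{aligned}
\end{equation}
It is symmetric under the exchange of $(c,a,x)$ and $(d,b,y)$.

\begin{lem}\label{lem:solution}
The system \eqref{system} has a complex solution such that $c,d,a,b\notin\{0,1\}$, $dx\neq cy$, and
\begin{equation}\label{open}
x(x-1)(x+c)(x-\alpha)(2x-\alpha)(x-\omega c)\,q_c(x)\neq0,
\end{equation}
together with the symmetric condition on $y$.
\end{lem}

\begin{proof}
There are six equations in six unknowns over $\Z[\omega]$. So every irreducible component of the scheme they define has dimension at least $1$. An isolated point of the fibre in characteristic $2$ therefore lies on a component that dominates $\mathrm{Spec}\,\Z[\omega]$. It is enough to find such a point satisfying the inequalities.

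Over $\overline{\F}_2$, the first four equations are equivalent to
\[
c+d=\omega,\qquad a=\omega^2c,\qquad b=\omega^2d,\qquad cx^2+dy^2=\omega^2.
\]
The last two then become
\begin{equation}\label{cubics}
dx^3+\omega^2\alpha\beta x^2+\omega c^2\alpha=0,\qquad
cy^3+\omega^2\alpha\beta y^2+\omega d^2\beta=0.
\end{equation}
Write $c=\omega k$, $d=\omega k'$ and $p=kk'$, so that $k+k'=1$. The condition $cd\alpha\beta\neq0$ means $p\neq0,1$, and we assume it. Put $U=\omega cx^2$ and $V=\omega dy^2$. After squaring \eqref{cubics}, the remaining equations read
\[
U+V=1,\qquad U^3+AU^2+B=0,\qquad V^3+A'V^2+B'=0.
\]
Here $A=\omega^2(p+1)^2k/k'^2$ and $B=k^7(k^2+\omega)/k'^2$, and $A',B'$ are obtained by exchanging $k$ and $k'$.

Set $e=1+A+A'$, $\Sigma=B+B'$ and $\mu=e+AA'+\Sigma+BA'+B'A$. After the substitution $V=U+1$, the resultant of the two cubics is
\[
e(\mu^2+BB')+\Sigma+\Sigma^3+BA^2+B'A'^2.
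\]
In terms of $p$ one has
\begin{align*}
p^2e&=\omega^2+\omega^2p+\omega p^2+\omega^2p^3,\\
p^2\Sigma&=\omega^2+\omega^2p+\omega p^2+p^3+\omega^2p^4+p^5,\\
\mu&=p+\omega^2p^2+\omega p^3,\qquad BB'=p^5+p^7,\\
p^6(BA^2+B'A'^2)&=(1+p)^4(1+p+\omega p^2+\omega^2p^3+\omega p^4+\omega^2p^7+\omega p^8).
\end{align*}
So the resultant equals
\[
p^2(p+1)^2(p^5+\omega p^3+\omega^2p+1).
\]
The quintic vanishes neither at $0$ nor at $1$. Hence the solutions with $cd\alpha\beta\neq0$ form a finite nonempty set, and they are isolated.

We check the inequalities at any of these solutions. We have $a+b=1$ and $ab\neq0$, and $2x-\alpha=\alpha\neq0$. At $x=0,\,1,\,c,\,\alpha,\,\omega c$ the first cubic in \eqref{cubics} takes the nonzero values
\[
\omega c^2\alpha,\qquad\omega c^2\beta,\qquad\omega c^3\beta,\qquad
\omega cd\alpha\beta,\qquad\omega^2c^2d\beta.
\]
If $q_c(x)=0$, then \eqref{system} gives $x=\omega^2d$; but $q_c(\omega^2d)=\omega^2c\neq0$. Finally, suppose $dx=cy$. Multiplying the two cubics by $d^2$ and $c^2$ and adding them gives $\alpha=\beta$, which is false.
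\end{proof}

Fix such a solution. Let $\mathbf F_3$ be the Hirzebruch surface with affine coordinates $(t,z)$, where $z$ has weight $3$. Let $\Phi$ be a fibre. Let $C_0=\{z=\infty\}$ be the negative section, and let $C_1=\{z=0\}$. The class $H$ of $C_1$ has $H^2=3$.

Over $t\neq0,1$ we use the coordinate $w=z/(t(t-1))$. To polynomials $m(t)$ of degree $1$ and $r(t)$ of degree at most $2$ we attach the curve
\[
C(m,r)=\{z^2-rz+m\,t^2(t-1)^2=0\}\in|2H|.
\]
Where $z\neq0$ and $t\neq0,1$, it is the zero locus of
\[
\Psi=t(t-1)\Big(w+\frac mw\Big)-r.
\]
It has arithmetic genus $2$ and contains no fibre. It meets the fibre $t=\infty$ only at its point $p_1$ on $C_1$, where it is smooth and tangent to that fibre. Hence it is reduced and irreducible. The involution $j(t,w)=(1-t,-w)$ sends $C(m,r)$ to $C(m(1-t),-r(1-t))$.

In the coordinates $(t,w)$, put $n_2=(c,c)$ and $n_3=(\beta,-d)$. Define
\[
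C_2=C(m_2,r_2),\qquad m_2=ct,\qquad r_2=t\big((3c-1)t-c^2-c\big).
\]
This curve is parametrized by
\[
t=\frac{(s+c)(1-s)}c,\qquad w=\frac{(s+c)(s-\alpha)}s,
\]
and along it
\begin{equation}\label{ident}
\begin{gathered}
t-1=-\frac{s(s-\alpha)}c,\qquad t-c=-\frac{q_c(s)}c,\qquad w-c=\frac{q_c(s)}s,\\
\frac{t(t-1)}w=t-1-\frac{(t-c)s}c,\qquad
w^2-ct=\frac{(s+c)\,q_c(s)(2s-\alpha)}{s^2}.
\end{gathered}
\end{equation}
So $C_2$ is singular at $n_2$. It passes through $n_3$ at $s=\omega c$. Let $g_2\in C_2$ be the point $s=x$. By \eqref{open}, it has $t\neq0,1$ and $w\neq0,\infty$.

Repeat the construction with $(d,y)$ in place of $(c,x)$, and apply $j$. We obtain a curve $C_3$ and a point $g_3\in C_3$. The curve $C_3$ is singular at $n_3$ and passes through $n_2$.

\begin{prop}\label{prop:C4}
There is a curve $C_4=C(m,r)$, with $r(0)r(1)\neq0$, which passes through $n_2$ and $n_3$ and is singular at $g_2$ and $g_3$.
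\end{prop}

\begin{proof}
Define polynomials $M,N$ of degree at most $1$ by the identity
\[
(s-\omega c)(s-x)^2=M(t)s+N(t)\qquad\text{on }C_2,
\]
and put
\[
m=m_2+aM,\qquad r=r_2+a\Big((t-1)M+\frac{t-c}cN\Big).
\]
By \eqref{ident}, the restriction of $\Psi$ to $C_2$ is $-a(t-c)(s-\omega c)(s-x)^2/c$. So $C(m,r)$ passes through $n_2$ and $n_3$, and $\Psi|_{C_2}$ vanishes doubly at $g_2$.

At $g_2$ we have $M=(x+\omega^2d)(2x-\alpha)$. The fifth equation of \eqref{system} and the last identity of \eqref{ident} give $w^2=m$ there, that is, $\partial\Psi/\partial w=0$. The tangent of $C_2$ at $g_2$ is not vertical, because $2x\neq\alpha$. Hence $C(m,r)$ is singular at $g_2$.

The slope of $M$ is $-c$. Evaluating the defining identity at $s=1$ and $s=0$, we find
\[
m'=c(1-a),\qquad r(0)=\omega\beta a(1-x)^2,\qquad r(1)=-\alpha^2-\omega\alpha ax^2.
\]
The symmetric construction gives a curve through $n_2$ and $n_3$, singular at $g_3$, with
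\[
m'=-d(1-b),\qquad r(0)=\beta^2+\omega\beta by^2,\qquad r(1)=-\omega\alpha b(1-y)^2.
\]
The two triples agree by the first four equations of \eqref{system}, and their entries are nonzero. So the two functions $\Psi$ differ by $t(t-1)(\lambda/w-\lambda')$ for some constants $\lambda,\lambda'$. This difference vanishes at $n_2$ and $n_3$, and $c\neq-d$. Hence it is zero, and the two curves coincide.
\end{proof}

We will need one more property of these points.

\begin{lem}\label{lem:conic}
No conic in the $(t,w)$-plane contains $(0,0)$, $(1,0)$, $n_2$, $n_3$, $g_2$ and $g_3$.
\end{lem}

\begin{proof}
The conics through the first four points are the fibres of
\[
\psi=\frac{(w-t)(w-t+1)}{w\,\big(w-c+\omega^2(t-c)\big)}.
\]
On $C_2$ the four linear factors are
\[
\frac{(s+c)q_c}{cs},\quad
\frac{(s-\alpha)(s-\omega c)(s-\omega^2c)}{cs},\quad
\frac{(s+c)(s-\alpha)}s,\quad
-\frac{\omega^2q_c\,(s-\omega c)}{cs}.
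\]
So $\psi$ is defined at $g_2$, and $\psi(g_2)=1-\omega x/c$. By symmetry $\psi(g_3)=1-\omega y/d$. These values differ, because $dx\neq cy$.
\end{proof}

\section{A bicanonical system with one base point}\label{campedelli}

Let $p_2$ and $p_3$ be the points of $C_1$ over $t=0$ and $t=1$. Let $p_2'$ and $p_3'$ be the points infinitely near to them in the direction of $C_1$. Let $p_1'$ be infinitely near to $p_1$ in the direction of the fibre. We blow up
\[
p_1,\ p_1',\ p_2,\ p_2',\ p_3,\ p_3',\ n_2,\ n_3,\ g_2,\ g_3.
\]
By Section \ref{curves} and the equations of the curves, the multiplicities of the $C_i$ at these points are at least those in the table below.

The points are distinct. Indeed $C_2$ is singular only at $p_2$ and $n_2$, so \eqref{open} gives $g_2\neq n_2,n_3$. Also $g_2\notin C_3$, because the first eight points already account for $C_2C_3=12$. The same holds for $g_3$. Each of $C_2,C_3,C_4$ has arithmetic genus $2$ and two singular points. So the multiplicities are exactly those listed, and the strict transforms are smooth rational curves.

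The strict transforms of $C_1$ and $C_4$ now have intersection number $1$. We blow up their common point $p_4$ and call the resulting surface $W$. We keep the names $C_i$ for the strict transforms. Let $D_0$ be the strict transform of the fibre $t=\infty$. For $i=1,2,3$, let $D_i$ be the strict transform of the exceptional curve of $p_i$.

In the table, a row with entries $(h,k,m_\bullet)$ stands for the class $hH+k\Phi-\sum m_\bullet E_\bullet$, where the $E_\bullet$ are the total exceptional divisors. The last two rows are explained below.
\[
\begin{array}{c|cc|cc|cc|cc|cc|cc|c}
 &H&\Phi&p_1&p_1'&p_2&p_2'&p_3&p_3'&n_2&n_3&g_2&g_3&p_4\\ \hline
C_0&1&-3&0&0&0&0&0&0&0&0&0&0&0\\
C_1&1&0&1&0&1&1&1&1&0&0&0&0&1\\
C_2&2&0&1&1&2&1&1&1&2&1&1&0&0\\
C_3&2&0&1&1&1&1&2&1&1&2&0&1&0\\
C_4&2&0&1&1&1&1&1&1&1&1&2&2&1\\
D_0&0&1&1&1&0&0&0&0&0&0&0&0&0\\
D_1&0&0&-1&1&0&0&0&0&0&0&0&0&0\\
D_2&0&0&0&0&-1&1&0&0&0&0&0&0&0\\
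D_3&0&0&0&0&0&0&-1&1&0&0&0&0&0\\ \hline
\Delta&20&-5&10&10&10&15&10&15&10&10&5&5&5\\
5K_Y&8&0&4&4&5&5&5&5&4&4&3&3&0
\end{array}
\]
For $i\leq3$ we read off $C_i^2=-3$, $D_i^2=-2$ and $C_iD_i=1$. Also $C_4^2=-5$, and all other pairs among the nine curves are disjoint. Contracting these curves gives a projective surface $Y$ with four points of type $\frac15(1,2)$ and one of type $\frac15(1,1)$. Let $Y^\circ$ be its smooth locus.

By the table, the divisor
\[
\Delta=(2C_0+D_0)+(4C_1+2D_1)+(3C_2+4D_2)+(3C_3+4D_3)+C_4
\]
is divisible by $5$. It defines a cyclic cover $S\to Y$ of degree $5$, \'etale over $Y^\circ$ and totally ramified over the five singular points. The surface $S$ is therefore smooth. Let $P_i\in S$ be the point over the image of $C_i$.

Let $E$ and $E'$ be the $(-1)$-curves of $W$ over $p_1'$ and $p_4$. The curve $E$ meets $D_0,D_1,C_2,C_3,C_4$ once each. The curve $E'$ meets $C_1$ and $C_4$ once each. They meet none of the other contracted curves.

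\begin{prop}\label{prop:invariants}
The surface $S$ is minimal of general type, with $p_g=0$, $K^2=2$ and $\pialg(S)=1$.
\end{prop}

\begin{proof}
The pull-back of $5K_Y$ to $W$ is $5K_W+\sum_{i\leq3}(2C_i+D_i)+3C_4$. This is the last row of the table. Hence
\[
K_Y^2=\tfrac25,\qquad K_YE=\tfrac45,\qquad K_YE'=0.
\]
Twice that row is the class of
\[
5E+5E'+(C_0+3D_0)+(3C_1+4D_1)+(2C_2+D_2)+(2C_3+D_3)+2C_4.
\]
So on $Y$ we have
\begin{equation}\label{2K}
2K_Y\equiv E+E',
\end{equation}
and $K_Y$ is nef. Thus $K_S$ is nef and $K_S^2=2$.

The Euler number of $Y^\circ$ is $15-14=1$. So that of $S$ is $10$, and $\chi=1$. If $q>0$, then $q=1$ by Debarre's inequality. An automorphism of order $5$ of an elliptic curve has no fixed points, so the covering group would act trivially on the Albanese curve. This is impossible, as $Y$ is rational. Hence $p_g=q=0$.

Since $Y$ is simply connected, $\pi_1(Y^\circ)$ is normally generated by the five local groups of order $5$. Its characters therefore correspond to the combinations
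\[
\sum_{i\leq3}k_i(2C_i+D_i)+k_4C_4,\qquad k_i\in\Z/5\Z,
\]
that are divisible by $5$. Intersect such a combination with $E'$, with the exceptional curves of $g_2$ and $g_3$, and with $E$. This determines $k_1,k_2,k_3,k_0$ in turn from $k_4$. So $H_1(Y^\circ,\Z)\cong\Z/5\Z$.

For a minimal surface of general type with $p_g=0$ and $K^2=2$, the group $G=\pialg(S)$ has order at most $9$; see \cite[Proposition 2.1]{MP}. Such a group is solvable and has no automorphism of order $5$. The profinite completion of $\pi_1(Y^\circ)$ is an extension of $\Z/5\Z$ by $G$, split by any local group. Hence it is $G\times\Z/5\Z$. So $G$ has trivial abelianization, and $G=1$.
\end{proof}

\begin{prop}\label{prop:onepoint}
The base scheme of $|2K_S|$ is the reduced point $P_0$.
\end{prop}

\begin{proof}
For $i\leq3$, choose eigencoordinates $(u,v)$ at $P_i$ whose orders are $(\frac15,\frac25)$ along $C_i$ and $(\frac35,\frac15)$ along $D_i$. Let $\zeta=e^{2\pi\sqrt{-1}/5}$. Take the generator of the covering group that multiplies by $\zeta$ the fifth root of an equation of $\Delta$. We say that a function or a section has weight $k$ if this generator multiplies it by $\zeta^k$. The weight of $u$ is the inverse modulo $5$ of the coefficient of $C_i$ in $\Delta$.

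Let $\Theta$ and $\Gamma$ be the preimages of $E$ and $E'$ in $S$. They are smooth irreducible curves, with $K\Theta=4$ and $K\Gamma=0$. The curve $\Gamma$ contains $P_1$ and $P_4$. The curve $\Theta$ contains all the $P_i$. It has local parameter $v$ at $P_0,P_1$ and local parameter $u$ at $P_2,P_3$. The weights are:
\[
\begin{array}{c|ccccc}
&P_0&P_1&P_2&P_3&P_4\\ \hline
(u,v)&(3,1)&(4,3)&(2,4)&(2,4)&(1,1)\\
(du\wedge dv)^2&3&4&2&2&4\\
\text{parameter of }\Theta&1&3&2&2&1
\end{array}
\]
By the holomorphic Lefschetz formula \cite{AB}, the trace of the generator on $H^0(2K_S)\cong\C^3$ is
\[
\frac{\zeta^3}{(1-\zeta^3)(1-\zeta)}+\frac{\zeta^4}{(1-\zeta^4)(1-\zeta^3)}
+\frac{2\zeta^2}{(1-\zeta^2)(1-\zeta^4)}+\frac{\zeta^4}{(1-\zeta)^2},
\]
which equals $\zeta+\zeta^2+\zeta^4$. So there is a basis $\sigma_1,\sigma_2,\sigma_4$ with weights $1,2,4$. The fibre of $2K_S$ at $P_0$ has weight $3$. Hence $P_0$ is a base point.

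\smallskip
\emph{There is no other base point.}
By \eqref{2K}, and since $\Pic^\tau(S)=0$, the invariant curve $\Theta+\Gamma$ lies in $|2K_S|$. Its local equation at $P_0$ has weight $3$, so it is the divisor of $\sigma_1$. As $h^0(\Gamma)=1$, neither $\sigma_2$ nor $\sigma_4$ vanishes identically on $\Theta$. Each of them has $8$ zeros on $\Theta$. The weights determine their orders at $P_0,\dots,P_4$ modulo $5$:
\[
\sigma_2\colon(4,1,0,0,3),\qquad\sigma_4\colon(1,0,1,1,0).
\]
So $\sigma_2$ cuts exactly $4P_0+P_1+3P_4$ on $\Theta$, and any base point other than $P_0$ lies on $\Gamma$.

If $\sigma_4$ vanished at a point of $\Gamma$, it would vanish on all of $\Gamma$, because $K\Gamma=0$. Its restriction to $\Theta$ would then have order at least $5$ at both $P_1$ and $P_4$. This exceeds its degree $8$.

\smallskip
\emph{The base point is simple.}
The linear part of $\sigma_1$ at $P_0$ is a nonzero multiple of $u$. It suffices to show that the monomial $v$ occurs in $\sigma_4$. Suppose that it does not.

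Every monomial $u^iv^k$ of $\sigma_4$ at $P_0$ has $3i+k\equiv1\pmod 5$, and so $3i+k\geq6$. The divisor of $\sigma_4$ descends to $Y$. Its pull-back to $W$ is an effective $\Q$-divisor of class $2K_Y$, in which $D_0$ has coefficient at least $\frac65$. The weights give the fractional parts of all the coefficients. Subtracting
\[
\tfrac15\,(2C_0+6D_0+C_2+3D_2+C_3+3D_3)
\]
therefore leaves an effective integral divisor. By the table, its class is
\[
2H-2E_{p_2}-E_{p_2'}-2E_{p_3}-E_{p_3'}-E_{n_2}-E_{n_3}-E_{g_2}-E_{g_3}.
\]
The conditions at $p_2,p_2',p_3,p_3'$ force its equation to have the form
\[
t^2(t-1)^2\big(\lambda w^2+\ell(t)w+\lambda't(t-1)\big),\qquad\deg\ell\leq1.
\]
The last factor defines a conic through $(0,0)$, $(1,0)$, $n_2$, $n_3$, $g_2$ and $g_3$. This contradicts Lemma \ref{lem:conic}.
\end{proof}

\begin{coroll}\label{cor:moduli}
The surface $S$ belongs to a family with at least $5$ moduli, all of whose members have trivial algebraic fundamental group and exactly one simple bicanonical base point. Their bicanonical maps have degree $7$.
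\end{coroll}

\begin{proof}
The Kuranishi space of $S$ has dimension at least $10\chi-2K^2=6$. The three bicanonical sections extend to the total space of the Kuranishi family. Their common zero locus has dimension at least $6+2-3=5$ at $P_0$. It is proper over the base and its central fibre is a reduced point. So, after shrinking the base, it embeds in the base.

The map from the Kuranishi space to the moduli space has finite fibres, and $\pialg$ is constant in the family. Finally, the bicanonical map has degree $(2K)^2-1=7$.
\end{proof}

\end{document}
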